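# Cognitive Networks Achieve Stand-Alone Throughput Scaling Without Detours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeon, Devroye, Vu, Chung, and Tarokh showed that a secondary ad hoc network of density $m=n^\beta$, $\beta>1$, can share spectrum with an oblivious primary network of density $n$ while both keep their stand-alone throughput scaling. Their proof routes secondary traffic around primary nodes, controls the obstacles by percolation theory, and uses a second routing construction when there are base stations. We give a short proof that needs none of these steps. By the pigeonhole principle, every secondary cell contains a relay far enough from all primary nodes, so ordinary row-and-column routing suffices. One secondary protocol serves for direct multihop, highway-based, and infrastructure-supported primary networks. Every primary link keeps a fraction $1-\delta_{\rm loss}$ of its rate in every slot. All but a fraction $O(\log m/m^{1-1/\beta})$ of the secondary pairs obtain a rate of order $1/\sqrt{m\log m}$. With base stations, this improves the original outage bound $O(1/\log m)$.

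## I. Introduction

The study of throughput scaling began with Gupta and Kumar [1]. They showed that multihop relaying among $n$ randomly placed nodes gives each source-destination (S-D) pair a rate of order $1/\sqrt{n\log n}$. A version of their scheme on square cells appears in [2], and the highway construction of [3] raises the rate to order $1/\sqrt n$. Sufficiently many wired base stations (BSs) raise it further [4].

Jeon, Devroye, Vu, Chung, and Tarokh [5] proved that these laws survive when a denser *secondary* network is laid over a *primary* one. The primary network makes no adjustment, and the secondary network knows only where the primary nodes are. In their construction, secondary routes go around a preservation region at each primary node. The analysis must then bound the clusters of these regions, the area they enclose, and the traffic along their borders. BSs require larger avoidance regions, shifted routes, and a two-phase schedule.

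The closest later work is by Yin, Gao, and Cui [6], who obtain straight routes and zero outage for an ad hoc primary network. They silence the secondary nodes in the nine primary cells around each active primary transmitter. This requires knowing which primary cells are active. It also uses a 25-slot primary schedule: under the 9-slot schedule of [5], the silenced regions would cover the whole interior of the network. Huang and Wang [7] give conditions on general primary schedules in a protocol-type interference model. Banaei, Georghiades, and Cui [8] treat random access, with mean spatial progress in place of a rate for each pair. More general coding is studied in [9], and detours around preservation regions reappear in covert networks [10].

In this paper, we prove both main results of [5], stated in its Sections III-A and IV-A, with the same primary protocols and the same side information. The proof rests on two observations.

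1. A secondary cell contains only boundedly many primary nodes. Cut it into more blocks than that, and choose its relay in the middle of an empty block. No route is then ever obstructed.
2. The active primary transmitters keep changing position, so each point receives bounded primary interference for a constant fraction of the time. This holds even with BSs, because the uplink is served in round-robin order.

The first observation replaces all of the rerouting analysis in [5], and the second replaces the avoidance regions. What remains is a tail bound for binomial variables and one interference sum.

Several ingredients are borrowed. Cell routing and the interference sum are standard [1]–[3]. Keeping low-power secondary transmitters away from primary nodes comes from [5], and our count of primary nodes per cell is an elementary relative of its cluster bound. For time-division schedules, the second observation underlies the packet repetition of [5] and the schemes of [6], [7]. Uplink sharing has been studied in a different model [11], and it was considered but set aside in [5]. We have not seen the relay selection, or our treatment of the uplink, used for this theorem before.

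Section II describes the model. Section III presents the secondary protocol and treats ad hoc primary networks, and Section IV applies the same protocol when there are BSs. Section V concludes. The three lemmas are proved in the Appendix.

## II. System Model

The model is that of [5]. An event holds *with high probability* (w.h.p.) if its probability tends to one as $n\to\infty$. Logarithms are natural.

### A. Network Geometry

Primary and secondary nodes form independent Poisson processes of densities $n$ and $m=n^\beta$ on the unit square, where $\beta>1$ is fixed. Each network is split into S-D pairs at random, independently of the positions. In the *ad hoc model* there are no other nodes. In the *infrastructure-supported model*, the square is divided into $l=n^\gamma$ equal square cells, $0<\gamma<1$, with a BS at the center of each. The BSs are joined by wires of unlimited capacity. A *primary site* is a primary node or a BS.

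The numbers of primary and secondary nodes satisfy $N_p\in[n/2,2n]$ and $N_s\in[m/2,2m]$ w.h.p. We condition throughout on such values and on the pairings, so that the positions are independent and uniform. The number $X$ of nodes, or of sources, in a fixed region is then binomial. If its mean is $\mu$, then

$$
\mathbb P\big(X\notin[\mu/2,\,2\mu]\big)\le 2e^{-\mu/8},
\qquad
\mathbb P(X\ge k)\le\mu^k\quad(k=1,2,\dots).
\tag{1}
$$

The first inequality is the Chernoff bound [12, Ch. 4]. The second is a union bound over sets of $k$ nodes.

### B. Rates and Throughputs

Both networks use the same time slots, and every transmitter has power limit $P$. The power gain over distance $d$ is $d^{-\alpha}$, with $\alpha>2$, and the noise power is $N_0>0$. In each slot an active link has rate $\log(1+\mathrm{SINR})$, where all other transmissions count as noise.

A pair has throughput $T$ if each hop of its route carries that pair's data at a long-run average rate of at least $T$. Lower and upper bounds on long-run averages refer to the lower and upper limits, respectively.

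We write $T_p$ and $T_{\rm alone}$ for the throughput given to all primary pairs with and without the secondary network. A secondary throughput $T_s$ is *$\epsilon_s$-achievable* if all but a fraction $\epsilon_s$ of the secondary pairs obtain it. Multiplying by the number of served pairs gives the sum throughputs $S_p$, $S_{\rm alone}$, and $S_s$. As in [5], all throughput statements concern achievability.

Every interference estimate below comes from one lemma.

**Lemma 1.** *Consider a set of transmitters with at most one in each square of a grid of side $b$. Suppose each has power at most $Wb^\alpha$ and lies at distance at least $\eta b$ from a point $x$. Then their total received power at $x$ is at most $W I(\eta)$, where*

$$
I(\eta)=9\eta^{-\alpha}+\sum_{j\ge2}8j\,(j-1)^{-\alpha}<\infty .
$$

### C. Primary and Secondary User Behaviors

The routes, schedule, and powers of the primary network do not depend on the secondary network. The secondary network knows the primary sites, but not which of them are active. Given $\delta_{\rm loss}\in(0,1)$, it must ensure $T_p\ge(1-\delta_{\rm loss})T_{\rm alone}$ while it transmits. We will meet this requirement for each primary link in each slot.

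## III. Ad Hoc Primary Network

### A. Main Results

*In the ad hoc model, for every $\beta>1$ and $\delta_{\rm loss}\in(0,1)$, the following hold simultaneously w.h.p. The primary network achieves*

$$
T_p=(1-\delta_{\rm loss})T_{\rm alone},\qquad S_p=(1-\delta_{\rm loss})S_{\rm alone}.
\tag{2}
$$

*Here $T_{\rm alone}=\Theta(1/\sqrt{n\log n})$ for direct multihop routing, $T_{\rm alone}=\Theta(1/\sqrt n)$ for indirect multihop routing, and $S_{\rm alone}=\Theta(nT_{\rm alone})$. The secondary network achieves*

$$
T_s=\Theta\!\left(\frac1{\sqrt{m\log m}}\right),\qquad
S_s=\Theta\!\left(\sqrt{\frac m{\log m}}\right),\qquad
\epsilon_s=O\!\left(\frac{\log m}{m^{1-1/\beta}}\right).
\tag{3}
$$

The outage bound stated in [5] has an additional term $\sqrt{\log m}/m^{3/2-2/\beta}$, which is not needed here. Our implied constants differ from those of [5] and are not optimized.

### B. Network Protocols

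Both networks use the standard multihop pattern. The unit square is divided into cells of side $b$. A route follows the row of its source as far as the column of its destination, and then follows that column. Each hop stays within a cell or joins two cells sharing a side, and at most two hops of a route start in any one cell.

Cells receive nine colors according to their coordinates modulo 3. In each slot only cells of one color transmit, with at most one hop per cell. Two facts follow.

- **(F1)** A hop has length at most $\sqrt5\,b$, and its receiver is at distance at least $b$ from every other active transmitter of the same network. Indeed, any other active cell differs from the receiver's cell by at least 2 in some coordinate.
- **(F2)** If every row and column contains at most $H$ nodes, then at most $4H$ hops start in any cell. Indeed, a route through a cell has its source in that row or its destination in that column.

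#### 1) Primary network protocol

Direct multihop routing uses this pattern with $b=1/\lfloor\sqrt{n/(2\log n)}\rfloor$. The nine colors are activated cyclically, and each cell serves its hops in turn. A hop of length $d$ uses power $Pd^\alpha$. Indirect routing is treated in Section III-D.

#### 2) Secondary network protocol

Fix an integer $k>\beta/(\beta-1)$, so that $k\ge2$. Define the secondary cell side $r$ and the safety distance $s$ by

$$
\frac1r=\left\lfloor\frac1{3k}\sqrt{\frac m{32\log m}}\right\rfloor,
\qquad s=\frac r{3k}.
$$

Both are of order $\sqrt{\log m/m}$, and $ms^2\ge32\log m$. Call a secondary node *safe* if it is at distance at least $s$ from every primary site.

**Lemma 2.** *In either model, the following hold w.h.p.*

*(a) Every secondary cell contains a safe secondary node.*

*(b) Every row and column of secondary cells contains at most $4mr$ secondary nodes.*

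*(c) The fraction of secondary sources that are not safe is at most $20ns^2$.*

On this event, the protocol is as follows.

- Choose one safe node in each cell as its *relay*.
- Serve every pair whose source is safe. Its data goes to the relay of the source's cell, then from relay to relay along the row and column, and finally to the destination. Hops from a node to itself are omitted.
- By (F2), at most $L=\lceil16mr\rceil$ hops start in each cell. Give them distinct numbers in $\{1,\dots,L\}$. The *label* of a hop consists of its number and the color of its starting cell.
- For each slot, draw one of the $9L$ labels uniformly and independently, and activate the hops with that label. These draws can be made in advance.
- Transmit with power $Qr^\alpha$, where $Q=\delta_{\rm loss}N_0\big/I\big(\tfrac1{3k}\big)$.

Since $Q\le N_0$ and $r\to0$, the power limit holds for large $n$. Every secondary transmitter is safe.

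### C. Throughput Analysis

We will twice use the following consequence of concavity:

$$
\log(1+\lambda z)\ge\lambda\log(1+z)\qquad(0\le\lambda\le1,\ z\ge0).
\tag{4}
$$

#### 1) Primary network throughputs

**Theorem 1.** *In either model and for any primary protocol, w.h.p. every primary link keeps at least a fraction $1-\delta_{\rm loss}$ of its stand-alone rate in every slot. In particular, (2) is achievable.*

*Proof.* Each secondary cell has at most one active transmitter, which is at distance at least $r/(3k)$ from every primary site. By Lemma 1, the secondary interference at any primary site is at most $Q\,I(\frac1{3k})=\delta_{\rm loss}N_0$. Each primary SINR is therefore at least $1/(1+\delta_{\rm loss})\ge1-\delta_{\rm loss}$ times its stand-alone value. Now apply (4). ∎

For completeness, we recover the classical value of $T_{\rm alone}$ for direct routing. Some primary cell is empty with probability at most $b^{-2}e^{-nb^2/2}\le1/(2\log n)$, so the routes exist w.h.p. By (1) and a union bound, w.h.p. every row and column has at most $4nb$ primary nodes. Each cell then serves at most $16nb$ hops, by (F2). By (F1) and Lemma 1, each hop has SINR at least $P/(N_0+5^{\alpha/2}P\,I(1))$. Every pair thus obtains a rate of order $1/(nb)=\Theta(1/\sqrt{n\log n})$.

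#### 2) Secondary network throughputs

We need only one property of the primary protocol.

**Definition 1.** A primary protocol is *rotating* if there are constants $\tau,W>0$, independent of $n$, with the following property. W.h.p. there exist a square grid, of any side $b$ and any orientation, and a set $\mathcal T$ containing a long-run fraction at least $\tau$ of the slots, such that:

- in each slot of $\mathcal T$, each grid square contains at most one active primary transmitter, whose power is at most $Wb^\alpha$;
- each grid square contains an active primary transmitter in at most a fraction $1/5$ of the slots of $\mathcal T$.

**Theorem 2.** *In either model, suppose the primary protocol is rotating. Then there is a constant $c>0$, independent of $n$ and $\delta_{\rm loss}$, such that*

$$
T_s=\frac{c\,\delta_{\rm loss}}{\sqrt{m\log m}}
$$

*is $\epsilon_s$-achievable w.h.p. with $\epsilon_s=20ns^2$. In particular, (3) holds for each fixed $\delta_{\rm loss}$.*

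*Proof.* Work on the events of Lemma 2 and Definition 1, and fix a secondary hop with receiver $x$. The disc of radius $b/3$ around $x$ meets at most four squares of the grid in Definition 1. Call a slot *quiet* if it belongs to $\mathcal T$ and none of these squares contains an active primary transmitter. Quiet slots make up a fraction at least $\tau(1-4/5)=\tau/5$ of all slots. By Lemma 1, the primary interference at $x$ in a quiet slot is at most $W I(\frac13)$.

Whenever the hop is active, (F1) shows that its received signal power is at least $5^{-\alpha/2}Q$. By (F1) and Lemma 1, the interference from other secondary transmitters is at most $Q\,I(1)\le N_0$. In a quiet slot, therefore,

$$
\mathrm{SINR}\ge\frac{5^{-\alpha/2}Q}{2N_0+W I(\frac13)}=\delta_{\rm loss}\,\sigma,
$$

where $\sigma>0$ depends on neither $n$ nor $\delta_{\rm loss}$.

The labels are drawn independently of the primary schedule. By the strong law of large numbers, almost surely the hop is active in a fraction $1/(9L)$ of its quiet slots. This holds simultaneously for the finitely many hops. By (4), each hop has average rate at least

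$$
\frac{\tau}{45L}\log(1+\delta_{\rm loss}\sigma)\ \ge\ \frac{\tau\log(1+\sigma)}{45L}\,\delta_{\rm loss}.
$$

Since $L=\Theta(\sqrt{m\log m})$, this gives $T_s$. By Lemma 2(c), the unserved fraction is at most $20ns^2=O(\log m/m^{1-1/\beta})$. Hence $\Theta(m)$ pairs are served, which gives $S_s$. ∎

Direct multihop routing is rotating. Take its own cells as the grid, let $\mathcal T$ consist of all slots, and put $W=5^{\alpha/2}P$. Each cell is active in one slot out of nine. Theorems 1 and 2 therefore prove the main results for direct routing.

*Remark 1.* A secondary transmitter need not know which slots are quiet. It can send erasure-coded packets at the fixed rate $\log(1+\delta_{\rm loss}\sigma)$, with the other slots acting as erasures. If the primary schedule has a known period, the random draws can also be dropped: hold each label in turn for one full period.

### D. Indirect Multihop Routing for the Primary Network

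Indirect routing is the highway protocol of [3], used with the power rule $Pd^\alpha$ as in [5]. We take from [3] the single-network result that this protocol gives every pair a throughput of order $1/\sqrt n$ w.h.p. That result serves only to identify $T_{\rm alone}$.

By construction, the protocol reserves a fixed fraction of the slots for hops along the highways. These hops are scheduled on a grid of side $b=\Theta(1/\sqrt n)$ and have length at most $Cb$ for a constant $C$. Each square is activated once in every $q^2$ such slots, for a fixed $q\ge3$, with at most one transmitter.

Let $\mathcal T$ be the set of highway slots and put $W=C^\alpha P$. Since $1/q^2<1/5$, the protocol is rotating, and Theorem 2 gives (3). Theorem 1 protects the primary links in all phases, including those entering and leaving the highways, and gives (2).

## IV. Infrastructure-Supported Primary Network

### A. Main Results

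*In the infrastructure-supported model, for every $\beta>1$, $\gamma\in(0,1)$, and $\delta_{\rm loss}\in(0,1)$, the two networks simultaneously achieve (2) and (3) w.h.p., with*

$$
T_{\rm alone}=\Theta(l/n)=\Theta(l^{1-1/\gamma}),\qquad S_{\rm alone}=\Theta(l).
$$

The corresponding result of [5] is stated for $\gamma>1/2$ and has outage $O(1/\log m)$. For $\gamma\le1/2$, the primary network can instead ignore its BSs and use indirect routing. Its sum throughput is thus of order $\max\{\sqrt n,l\}$.

### B. Network Protocols

The primary protocol is that of [5]. Half of the slots are uplink slots, in which the sources of each cell transmit to its BS in round-robin order. The data then crosses the wired network. In the remaining slots, each BS serves the destinations in its cell in round-robin order. A link of length $d$ uses power $Pd^\alpha$.

The secondary protocol is exactly that of Section III-B.

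### C. Throughput Analysis

A secondary node near a BS may suffer strong interference throughout the downlink. In the uplink, however, the active transmitter moves around the cell.

**Lemma 3.** *W.h.p. every BS cell contains $\Theta(n/l)$ primary sources and $\Theta(n/l)$ primary destinations. Moreover, the primary protocol is rotating, with $\mathcal T$ the set of uplink slots.*

*Proof of the main results.* Theorem 1 gives (2), and Lemma 3 with Theorem 2 gives (3). It remains to identify $T_{\rm alone}$.

In any slot, each BS cell has one active primary transmitter, of power at most $Pl^{-\alpha/2}$. Consider a primary receiver and a primary interferer. One of them is the center of a cell and the other lies outside that cell, so they are at least $\frac12l^{-1/2}$ apart. By Lemma 1, every stand-alone SINR is at least $P/(N_0+P\,I(\frac12))$. By Lemma 3, each source and each destination is served in a fraction $\Theta(l/n)$ of the slots. Hence $T_{\rm alone}=\Theta(l/n)$ and $S_{\rm alone}=\Theta(l)$. ∎

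## V. Conclusion

The coexistence results of [5] follow from ordinary multihop routing once each cell's relay is chosen away from the primary sites. Protecting the primary network requires nothing of its protocol. The secondary throughput requires only that the primary transmitters take turns in space for a constant fraction of the time.

Neither the high-probability events nor the constant $c$ in Theorem 2 depend on $\delta_{\rm loss}$. We may therefore take $\delta_{\rm loss}=1/\log m$. The fractional loss of the primary network then vanishes, while the secondary sum throughput is of order $\sqrt m/(\log m)^{3/2}$. This exceeds $m^{1/2-\delta}$ for every fixed $\delta>0$ and all large $m$, which gives the form of the result announced in the abstract of [5].

## Appendix

### Proof of Lemma 1

The square containing $x$ and its eight neighbors hold at most nine transmitters, each contributing at most $W\eta^{-\alpha}$. For $j\ge2$, the $j$-th ring around that square consists of $8j$ squares, all at distance at least $(j-1)b$ from $x$. It contributes at most $8jW(j-1)^{-\alpha}$. The sum converges because $\alpha>2$. ∎

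### Proof of Lemma 2

Cut each secondary cell into $k^2$ *blocks* of side $3s$, and each block into nine *tiles* of side $s$. There are at most $m$ tiles, and the mean number of secondary nodes in a tile is $N_ss^2\ge16\log m$. By (1), with probability at least $1-2/m$, every tile contains at least one and at most $4ms^2$ secondary nodes. A row or column of cells consists of $r/s^2$ tiles, which proves (b).

By the second inequality in (1), the probability that some secondary cell contains $k$ or more primary nodes is at most

$$
m\,(2nr^2)^k=O\!\left(m^{1-k(1-1/\beta)}(\log m)^k\right).
$$

This tends to zero by the choice of $k$. For large $n$, a secondary cell also contains at most one BS, since $r=o(l^{-1/2})$. So w.h.p. each cell contains at most $k<k^2$ primary sites, and one of its blocks contains none. The central tile of that block contains a secondary node. This node is at distance at least $s$ from every point outside the block, so it is safe. This proves (a).

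There are at most $2n+l\le3n$ primary sites. The discs of radius $s$ around them cover an area of at most $3\pi ns^2\le p$, where $p=10ns^2\to0$. Condition on the primary positions. The number of unsafe sources among the $M=\lfloor N_s/2\rfloor$ secondary sources is then stochastically dominated by a binomial variable with parameters $M$ and $p$. Its mean $Mp=\Theta(n\log m)$ tends to infinity, so by (1) it is at most $2Mp$ w.h.p. This proves (c). ∎

### Proof of Lemma 3

Cut each BS cell into 25 squares of side $b=l^{-1/2}/5$. The mean number of primary sources in a square is $\mu=\lfloor N_p/2\rfloor/(25l)=\Theta(n^{1-\gamma})$. By (1), every square contains between $\mu/2$ and $2\mu$ sources, except with probability at most $50l\,e^{-\mu/8}\to0$. The same holds for destinations, which proves the first claim.

In an uplink slot, each square contains at most one active primary transmitter. It is within distance $5b$ of its BS, so its power is at most $5^\alpha Pb^\alpha$. Under round-robin service, the fraction of uplink slots in which a square is active equals its share of the sources in its cell. This share is at most

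$$
\frac{2\mu}{25\mu/2}=\frac4{25}<\frac15 .
$$

Definition 1 therefore holds with $\tau=1/2$ and $W=5^\alpha P$. ∎
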